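\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\cnx}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\wt}{\widetilde}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\B}{\dot B_{\infty,1}}

\numberwithin{equation}{section}

\title[A short proof for the Muskat problem in $\dot B^1_{\infty,1}$]{A short proof of global well-posedness for the Muskat problem in the scaling invariant Besov space $\dot B^1_{\infty,1}$}
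\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-phase and two-phase Muskat problems for graph interfaces, in any dimension and for any viscosities. H.~Q.~Nguyen proved that they are globally well-posed for small data in $\dot B^1_{\infty,1}$, with a Lipschitz solution map. We give a short, self-contained proof of the full theorem. A Neumann series shows that the Dirichlet-Neumann operator depends smoothly on the interface at the critical regularity. Since the equation commutes with translations, the required higher order and contraction estimates then follow from the chain rule. A harmonic mean of Dirichlet-Neumann operators lets us treat the two problems at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Muskat problem}
Let two incompressible fluids, with constant densities $\rho^\pm$ and viscosities $\mu^\pm>0$, fill a porous medium. At each time they lie on either side of a graph $\Sigma=\{y=\eta(x,t)\}$, in the domains
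\[
\Omega^\pm=\{(x,y)\in\Rr^d\times\Rr:\ \pm(y-\eta(x,t))>0\}.
\]
With unit gravity, their velocities and pressures obey Darcy's law
\begin{equation}\label{Darcy}
\mu^\pm u^\pm=-\na_{x,y}(p^\pm+\rho^\pm y),\qquad \cnx_{x,y}u^\pm=0\qquad\text{in }\Omega^\pm.
\end{equation}
The velocities vanish far from the interface, and on the interface one requires
\begin{equation}\label{bc}
p^+=p^-,\qquad \p_t\eta=u^\pm\cdot(-\na\eta,1).
\end{equation}
This is the two-phase Muskat problem. In the one-phase problem the upper fluid is absent: $\mu^+=\rho^+=0$, and $p^-=0$ on $\Sigma$.

\subsection{Main result}
If $\eta(x,t)$ is a solution, so is $\lambda^{-1}\eta(\lambda x,\lambda t)$ for $\lambda>0$, and much work has been devoted to spaces invariant under this scaling. For equal viscosities, global solutions were obtained under a size condition on the Wiener norm in \cite{CCGS}, on the slope in \cite{Cam}, and on the $\dot H^{3/2}(\Rr)$ norm in \cite{CL}. With a viscosity contrast, the Wiener algebra was treated in \cite{GGPS}. For the one-phase problem with $d=1$, periodic Lipschitz data of any size were treated in \cite{DGN}. Local well-posedness for large data is known in all subcritical Sobolev spaces \cite{NP}, and was recently proved for the two-phase problem in $B^{1+1/p}_{p,1}(\Rr)$, $1<p<\infty$ \cite{AMW}.

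Our subject is the theorem of Nguyen \cite{Ng}, which covers all dimensions and viscosities in $\B^1(\Rr^d)$, the largest of the critical spaces $\dot B^{1+d/p}_{p,1}(\Rr^d)$. We know of no proof of it other than the original one, and our aim is to give a simpler one.

The theorem is stated in terms of Dirichlet-Neumann operators. By a \emph{harmonic extension} of $f:\Rr^d\to\Rr$ to $\Omega^\pm$ we mean a function $\phi\in C^1(\overline{\Omega^\pm})$ with bounded gradient such that
\[
\Delta_{x,y}\phi=0\ \text{ in }\Omega^\pm,\qquad \phi(x,\eta(x))=f(x),\qquad \na_{x,y}\phi\to0\ \text{ uniformly as }|y-\eta(x)|\to\infty.
\]
When it exists and is unique, we set
\begin{equation}\label{def:DN}
G^\pm(\eta)f=(\p_y\phi-\na\eta\cdot\na_x\phi)\vert_{y=\eta(x)}.
\end{equation}
The potentials $p^\pm+\rho^\pm y$ in \eqref{Darcy} are harmonic extensions of their traces $f^\pm$. Hence, as in \cite{NP}, the one-phase problem reads
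\begin{equation}\label{eq:1p}
\p_t\eta=-\frac{\rho^-}{\mu^-}G^-(\eta)\eta,
\end{equation}
and the two-phase problem reads
\begin{equation}\label{eq:2p}
\p_t\eta=-\frac1{\mu^-}G^-(\eta)f^-,\qquad \frac1{\mu^+}G^+(\eta)f^+=\frac1{\mu^-}G^-(\eta)f^-,\qquad f^+-f^-=(\rho^+-\rho^-)\eta.
\end{equation}
A \emph{solution} is a continuous function on $\Rr^d\times[0,T]$ which belongs to $C([0,T];\B^1)$ and satisfies the evolution equation in the sense of distributions, with $f^\pm(t)\in\B^1$ in the case of \eqref{eq:2p}. The function spaces are recalled in Section \ref{section:prelim}. For both problems we put
\[
\ka=\frac{\rho^--\rho^+}{\mu^++\mu^-}.
\]

\begin{theo}[Nguyen \cite{Ng}]\label{theo:global}
For each $d\ge1$ there are $\delta,C>0$, depending on $d$ alone, with the following property. Let $\rho^+<\rho^-$, let $T>0$, and let $\eta_0\in\B^1(\Rr^d)$ satisfy $\|\eta_0\|_{\B^1}\le\delta$. Then each of the problems \eqref{eq:1p} and \eqref{eq:2p} has exactly one solution $\eta\in C([0,T];\B^1)$ with $\eta(0)=\eta_0$, and
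\begin{equation}\label{main:bound}
\|\eta\|_{\wt L^\infty([0,T];\B^1)}+\ka\|\eta\|_{\wt L^1([0,T];\B^2)}\le C\|\eta_0\|_{\B^1}.
\end{equation}
The solutions $\eta$, $\zeta$ issued from two such data $\eta_0$, $\zeta_0$ satisfy
\begin{equation}\label{main:Lip}
\|\eta-\zeta\|_{\wt L^\infty([0,T];\B^1)}+\ka\|\eta-\zeta\|_{\wt L^1([0,T];\B^2)}\le C\|\eta_0-\zeta_0\|_{\B^1}.
\end{equation}
\end{theo}

As in \cite{Ng}, no decay of the data is assumed, and the constants are uniform in the densities and viscosities. Uniqueness is proved there among solutions that satisfy \eqref{main:bound}. Our argument does not need this restriction.

\subsection{The method of proof}
After rescaling time, both problems take the form
\[
\p_t\eta+|D_x|\eta=N(\eta).
\]
To solve this by contraction in $\wt L^\infty\B^1\cap\wt L^1\B^2$, one has to bound $N(\eta)-N(\zeta)$ in $\B^1$, linearly in the $\B^2$ norms. Most of the work in \cite{Ng} goes into this bound. The elliptic problem is solved at two levels of regularity, the solutions for two different interfaces are compared at both levels, and these steps are repeated for the trace $f^-$ (Propositions 3.4, 3.6 and 4.3 there).

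Our observation is that the bound is automatic once $N$ is known to be smooth from a ball of $\B^1$ to $\B^0$, with $N'(0)=0$. Indeed, $N$ commutes with translations, so
\begin{equation}\label{intro:key}
\p_kN(\eta)=N'(\eta)\p_k\eta.
\end{equation}
The right-hand side is linear in $\p_k\eta$, and the operator $N'(\eta)$ is controlled by the $\B^1$ norm of $\eta$. Subtracting two copies of \eqref{intro:key} gives the bound.

The smoothness of $N$ is read off from two formulas. The first is
\[
G^-(\eta)=|D_x|+R\,a(\eta)\big(\mathrm{Id}-Q\,a(\eta)\big)^{-1}P,
\]
where $P$, $Q$, $R$ are fixed bounded operators and $a(\eta)$ is a power series with values in a Banach algebra. The second expresses the two-phase operator as a harmonic mean of $G^-(\eta)$ and $G^-(-\eta)$. Thus the only elliptic estimate in the paper concerns the Laplacian in a half-space, at one level of regularity. We need no higher order elliptic estimate, no comparison of two elliptic problems, no separate construction of $f^-$, no composition theorem in Besov spaces and no weak compactness.

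Several ingredients are borrowed. From \cite{Ng} we keep the change of variables, the factorization of the Laplacian, the norm \eqref{def:A} and the space for the final contraction. Analytic dependence of the Dirichlet-Neumann operator on the boundary goes back to Coifman and Meyer \cite{CM}. Proofs by flattening and series expansion, in more regular spaces, are given in \cite{NR,BMV}. The principle that a smooth equivariant map preserves higher regularity is due to Ebin and Marsden \cite{EM}; see \cite{Bru} for a general version based on an identity like \eqref{intro:key}, and \cite{Ang} for the related parameter trick in parabolic equations. A single operator covering both Muskat problems appears in \cite{FN}. Smoothness of the Muskat nonlinearity in a critical space is also used in \cite{AMW}, where it is derived from singular integrals for $d=1$ and $p<\infty$.

Section \ref{section:prelim} contains two standard lemmas on Besov spaces, with proofs. Section \ref{section:DN} establishes the formula for $G^-(\eta)$, and Section \ref{section:proof} proves Theorem \ref{theo:global}. No result of \cite{Ng} is used in the proof. The constants $C$ and $c$ depend only on $d$.

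\section{Background on homogeneous Besov spaces}\label{section:prelim}

\subsection{Definitions and the product rule}
Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$. Let $S_j=\chi(2^{-j}D_x)$ and $\Delta_j=S_j-S_{j-1}$, so that the block $\Delta_ju$ has spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. We abbreviate
\[
\|u\|_s=\|u\|_{\B^s}=\sum_{j\in\Zz}2^{js}\|\Delta_ju\|_{L^\infty}.
\]
The space $\B^s$ consists of the tempered distributions modulo polynomials for which this norm is finite. We always use the canonical representatives. An element of $\B^0$ is the uniformly convergent sum of its blocks, so it lies in the space $C_b$ of bounded continuous functions and $\|u\|_{L^\infty}\le\|u\|_0$. An element of $\B^1$ is a $C^1$ function, modulo constants, whose gradient lies in $\B^0$. Fourier multipliers act block by block.

Bernstein's inequalities \cite[Lemmas 2.1 and 2.2]{BCD} state that the $L^\infty$ norms of $\na\Delta_ju$ and $|D_x|\Delta_ju$ are comparable to $2^j\|\Delta_ju\|_{L^\infty}$. Therefore
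\begin{equation}\label{Bernstein}
\|\na u\|_s\simeq\||D_x|u\|_s\simeq\|u\|_{s+1},
\end{equation}
and $|D_x|:\B^1\to\B^0$ is an isomorphism. A function $u\in C_b$ with $\|u\|_1<\infty$ is a canonical representative in $\B^1$, because $\|S_j\na u\|_{L^\infty}\le C2^j\|u\|_{L^\infty}\to0$ as $j\to-\infty$.

\begin{lemm}\label{lemm:product}
If $u,v\in C_b\cap\B^1$, then $\|uv\|_1\le C\|u\|_{L^\infty}\|v\|_1+C\|v\|_{L^\infty}\|u\|_1$.
\end{lemm}

\begin{proof}
Write $uv=(u-S_{j-4}u)v+S_{j-4}u\,(v-S_{j-4}v)+S_{j-4}u\,S_{j-4}v$. The last term has spectrum in $\{|\xi|\le2^{j-2}\}$ and is annihilated by $\Delta_j$. Hence
\[
\|\Delta_j(uv)\|_{L^\infty}\le C\sum_{k\ge j-3}\big(\|v\|_{L^\infty}\|\Delta_ku\|_{L^\infty}+\|u\|_{L^\infty}\|\Delta_kv\|_{L^\infty}\big).
\]
Multiply by $2^j$ and sum over $j$.
\end{proof}

\subsection{The fractional heat equation}
For an interval $I$, the Chemin-Lerner norms are
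\[
\|u\|_{\wt L^q(I;\B^s)}=\sum_{j\in\Zz}2^{js}\|\Delta_ju\|_{L^q(I;L^\infty)}.
\]
For $s\in\{0,1\}$, let $X^s(I)$ be the Banach space of $u\in C(I;\B^s)$ with
\[
\|u\|_{X^s(I)}=\|u\|_{\wt L^\infty(I;\B^s)}+\|u\|_{\wt L^1(I;\B^{s+1})}<\infty.
\]
The first term dominates $\sup_I\|u\|_s$, and the second equals $\int_I\|u\|_{s+1}$.

\begin{lemm}\label{lemm:heat}
Let $s\in\{0,1\}$, let $I$ be a closed interval with left end $t_0\ge-\infty$, and let $u_0\in\B^s$ and $g\in L^1(I;\B^s)$. Consider the solution
\begin{equation}\label{Duhamel}
u(t)=e^{-(t-t_0)|D_x|}u_0+\int_{t_0}^te^{-(t-t')|D_x|}g(t')\,dt'
\end{equation}
of $\p_tu+|D_x|u=g$, where $u_0=0$ if $t_0=-\infty$.
\begin{enumerate}
\item We have $u\in X^s(I)$ and $\|u\|_{X^s(I)}\le C\|u_0\|_s+C\int_I\|g\|_s$. If $I$ is unbounded, then $\|u(t)\|_s\to0$ as $|t|\to\infty$.
\item Suppose that $s=1$, $t_0$ is finite and $g\in C(I;C_b)$. Then the additive constants in $u(t)$ can be chosen so that $u\in C^1(\Rr^d\times I)$ and the equation and the initial condition hold pointwise.
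\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $\psi\in C_c^\infty(\{\frac14<|\xi|<4\})$ equal $1$ near $\{\frac12\le|\xi|\le2\}$. Every $\xi$-derivative of $\psi(\xi)e^{-t|\xi|}$ is $O(e^{-t/8})$ for $t\ge0$, hence so is the $L^1$ norm of its inverse Fourier transform. By scaling,
\[
\|\Delta_ju(t)\|_{L^\infty}\le Ce^{-c2^j(t-t_0)}\|\Delta_ju_0\|_{L^\infty}+C\int_{t_0}^te^{-c2^j(t-t')}\|\Delta_jg(t')\|_{L^\infty}\,dt'.
\]
Taking the supremum and the integral in $t$ gives
\[
\|\Delta_ju\|_{L^\infty(I;L^\infty)}+2^j\|\Delta_ju\|_{L^1(I;L^\infty)}\le C\|\Delta_ju_0\|_{L^\infty}+C\|\Delta_jg\|_{L^1(I;L^\infty)}.
\]
Multiply by $2^{js}$ and sum. Each block is continuous in $t$ with values in $L^\infty$ and tends to $0$ as $|t|\to\infty$. By dominated convergence in $j$, the same holds for $u$ in $\B^s$.

(2) The function $u_0+\int_{t_0}^t(g-|D_x|u)\,dt'$ has the same blocks as $u(t)$ and differs from $u_0$ by an element of $C_b$. It is therefore a canonical representative of $u(t)$. Its derivatives $\na u$ and $g-|D_x|u$ are continuous in $(x,t)$.
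\end{proof}

In all our applications the blocks of $g$ are continuous in $t$, so $g$ is measurable with values in $\B^s$.

\section{The Dirichlet-Neumann operator in $\dot B^1_{\infty,1}$}\label{section:DN}

\subsection{The half-space}
Let $J=(-\infty,0]$. Denote by $\cA$ the space of $F\in C(J;C_b)$ such that $\|F(z)\|_{L^\infty}\to0$ as $z\to-\infty$ and
\begin{equation}\label{def:A}
\|F\|_{\cA}=\sup_{z\in J}\|F(z)\|_{L^\infty}+\int_J\|F(z)\|_1\,dz<\infty.
\end{equation}
This space is complete by Fatou's lemma, and Lemma \ref{lemm:product} makes it a Banach algebra (without unit):
\begin{equation}\label{algebra}
\|F_1F_2\|_{\cA}\le C\|F_1\|_{\cA}\|F_2\|_{\cA}.
\end{equation}
Every $F\in X^0(J)$ that tends to $0$ at $-\infty$ belongs to $\cA$, and $\|F\|_{\cA}\le\|F\|_{X^0(J)}$.

\begin{lemm}\label{lemm:flat}
There are bounded linear operators
\[
P:\B^1\to\cA^{d+1},\qquad Q:\cA^{d+1}\to\cA^{d+1},\qquad R:\cA^{d+1}\to\B^0
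\]
with the following property. For all $f\in\B^1$ and $F=(F',F_{d+1})\in\cA^d\times\cA$, the problem
\[
\cnx_{x,z}(\na_{x,z}v+F)=0\ \text{ in }\{z<0\},\qquad v\vert_{z=0}=f,
\]
has a distributional solution $v\in C^1(\Rr^d\times J)$ such that
\[
\na_{x,z}v=Pf+QF,\qquad(\p_zv+F_{d+1})\vert_{z=0}=|D_x|f+RF.
\]
\end{lemm}

\begin{proof}
We solve successively
\begin{equation}\label{factor}
\begin{aligned}
(\p_z+|D_x|)w&=|D_x|F_{d+1}-\cnx_xF',&\qquad w\vert_{z=-\infty}&=0,\\
(\p_z-|D_x|)v&=w-F_{d+1},& v\vert_{z=0}&=f.
\end{aligned}
\end{equation}
Lemma \ref{lemm:heat} with $s=0$ gives $w\in\cA$ with $\|w\|_{X^0(J)}\le C\|F\|_{\cA}$. The same lemma with $s=1$ and $t=-z$ then gives $v\in C^1(\Rr^d\times J)$ with
\[
\|v\|_{X^1(J)}\le C\|f\|_1+C\|F\|_{\cA},\qquad \lim_{z\to-\infty}\|v(z)\|_1=0.
\]
Thus $\na_xv$, $|D_x|v$ and $\p_zv=|D_x|v+w-F_{d+1}$ belong to $\cA$ and are bounded linear functions of $(f,F)$. This defines $P$ and $Q$. Since $\p_zv+F_{d+1}=|D_x|v+w$, we can take $RF=w\vert_{z=0}$. Finally, \eqref{factor} gives
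\[
\p_z(|D_x|v+w)=|D_x|^2v-\cnx_xF'=-\cnx_x(\na_xv+F')
\]
for each block. The functions $|D_x|v+w$, $\na_xv$ and $\cnx_xF'$ are the sums of their blocks in $L^1_{\mathrm{loc}}(J;L^\infty)$, so the outer terms agree as distributions. This is the required equation.
\end{proof}

\subsection{Smooth dependence on the interface}
Smoothness of maps between Banach spaces is meant in the Fr\'echet sense. We use the elementary facts that convergent power series are smooth, and that the isomorphisms between two Banach spaces form an open set on which inversion is smooth.

\begin{prop}\label{prop:DN}
There is $r_0=r_0(d)>0$ such that, when $\|\eta\|_1<r_0$, every $f\in\B^1$ has exactly one harmonic extension to $\Omega^-$. The map $\eta\mapsto G^-(\eta)$ is smooth from this ball of $\B^1$ to $\cL(\B^1,\B^0)$, and $G^-(0)=|D_x|$.
\end{prop}

\begin{proof}
We decrease $r_0$ finitely many times in the course of the proof.

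\emph{Step 1: flattening.} Let $H=e^{z|D_x|}\eta$ be the solution in Lemma \ref{lemm:flat} for the data $(\eta,0)$. Then $\na_{x,z}H=P\eta$, and we may assume $|\na_{x,z}H|\le\frac12$. So $\Phi(x,z)=(x,z+H(x,z))$ is a bi-Lipschitz $C^1$ diffeomorphism from $\Rr^d\times J$ onto $\overline{\Omega^-}$, and the depth $\eta(x)-y$ of the point $\Phi(x,z)$ lies between $\frac12|z|$ and $\frac32|z|$.

Let $\phi\in C^1(\overline{\Omega^-})$ and $v=\phi\circ\Phi$. Changing variables in the weak form of Laplace's equation shows that $\phi$ is harmonic if and only if
\begin{equation}\label{eq:v}
\cnx_{x,z}\big(\na_{x,z}v+a(\eta)\na_{x,z}v\big)=0,\qquad
a(\eta)=\begin{bmatrix}(\p_zH)\,\mathrm{Id}&-\na_xH\\[2pt]-(\na_xH)^T&\dfrac{|\na_xH|^2-\p_zH}{1+\p_zH}\end{bmatrix}.
\end{equation}
By the chain rule, the right-hand side of \eqref{def:DN} is the last component of $\na_{x,z}v+a(\eta)\na_{x,z}v$ at $z=0$.

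The lower right entry of $a(\eta)$ equals $\sum_{n\ge0}(|\na_xH|^2-\p_zH)(-\p_zH)^n$. By \eqref{algebra}, this is a power series in $\eta$ which converges in $\cA$ for $\|\eta\|_1<r_0$. The other entries are bounded linear functions of $\eta$ with values in $\cA$. Regarding $a(\eta)$ as a multiplication operator, we obtain a smooth map $\eta\mapsto a(\eta)\in\cL(\cA^{d+1})$ with $a(0)=0$.

\emph{Step 2: existence and smoothness.} We may assume $\|Qa(\eta)\|\le\frac12$. Put $U=(\mathrm{Id}-Qa(\eta))^{-1}Pf$, and let $v$ be given by Lemma \ref{lemm:flat} with $F=a(\eta)U$. Then
\[
\na_{x,z}v=Pf+Qa(\eta)U=U,
\]
so $v$ solves \eqref{eq:v}. Since $U\in\cA^{d+1}$, the function $\phi=v\circ\Phi^{-1}$ is a harmonic extension of $f$, and $|\na_{x,y}\phi|\le C\|f\|_1$. For this extension, \eqref{def:DN} and Lemma \ref{lemm:flat} give
\begin{equation}\label{formula:G}
G^-(\eta)=|D_x|+R\,a(\eta)\big(\mathrm{Id}-Q\,a(\eta)\big)^{-1}P.
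\end{equation}
The right-hand side is smooth in $\eta$ and equals $|D_x|$ at $\eta=0$.

\emph{Step 3: uniqueness.} Let $\phi_\eta$ be the extension just constructed for $f=\eta$. We may assume $|\na_{x,y}\phi_\eta|\le\frac12$. Then $p=\phi_\eta-y$ is harmonic, vanishes on $\Sigma$, and satisfies $p\ge\frac12(\eta(x)-y)$ in $\Omega^-$. Let $\psi$ be a harmonic extension of $0$. Then $\psi/(\eta(x)-y)$ is bounded and tends to $0$ uniformly as $\eta(x)-y\to\infty$. So for $\eps>0$ the function $\max(\psi-\eps p,0)$, extended by zero to $\Rr^{d+1}$, is bounded, subharmonic, and supported in a layer $\{0\le\eta(x)-y\le L\}$. Its averages over balls of radius $\ell$ are $O(1/\ell)$, so it vanishes by the mean value inequality. Letting $\eps\to0$ gives $\psi\le0$, and the same argument applies to $-\psi$.
\end{proof}

From now on we write $G=G^-$. Let $\tau_hu=u(\cdot+h)$ for $h\in\Rr^d$. The reflection $y\mapsto-y$ and the horizontal translations carry harmonic extensions to harmonic extensions. Hence, for $\|\eta\|_1<r_0$, the operator $G^+(\eta)$ is also well defined, and
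\begin{equation}\label{symmetry}
G^+(\eta)=-G(-\eta),\qquad G(\tau_h\eta)=\tau_hG(\eta)\tau_h^{-1}.
\end{equation}

\begin{rema}
In \cite{Ng} the operator $G^-(\eta)$ is defined through the unique solution $v$ of an integral equation. That equation is the Duhamel form of \eqref{factor} with $F=a(\eta)\na_{x,z}v$, and the definition is $G^-(\eta)f=|D_x|f+w\vert_{z=0}$. So the operator there is the same as ours.
\end{rema}

\section{Proof of Theorem \ref{theo:global}}\label{section:proof}

\subsection{One equation for both problems}
For $\theta\in\Rr$ and small $\eta\in\B^1$, set
\[
\Lambda_\theta(\eta)=\big[(1-\theta)G(\eta)^{-1}+\theta G(-\eta)^{-1}\big]^{-1},\qquad N_\theta(\eta)=|D_x|\eta-\Lambda_\theta(\eta)\eta.
\]
At $\eta=0$ the operator in brackets is the isomorphism $|D_x|^{-1}:\B^0\to\B^1$, whatever the value of $\theta$. By Proposition \ref{prop:DN}, the map $(\theta,\eta)\mapsto N_\theta(\eta)\in\B^0$ is therefore defined and smooth in a neighborhood of $[0,1]\times\{0\}$. Since $\Lambda_\theta(0)=|D_x|$, we have $N_\theta(0)=0$ and $N_\theta'(0)=0$, where primes denote derivatives in $\eta$. By compactness of $[0,1]$, there is $r=r(d)\in(0,r_0)$ such that $N_\theta''(\eta)$ is defined and bounded for $0\le\theta\le1$ and $\|\eta\|_1<r$. On this ball we get
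\begin{equation}\label{est:N'}
\|N_\theta'(\eta)-N_\theta'(\zeta)\|_{\cL(\B^1,\B^0)}\le C\|\eta-\zeta\|_1,\qquad\|N_\theta'(\eta)\|_{\cL(\B^1,\B^0)}\le C\|\eta\|_1,
\end{equation}
with $C$ independent of $\theta\in[0,1]$.

Now fix $\theta=\mu^+/(\mu^++\mu^-)$, write $N=N_\theta$, and let $\|\eta\|_1<r$. By \eqref{symmetry}, the second equation in \eqref{eq:2p} holds if and only if
\[
f^-=-\mu^-G(\eta)^{-1}V,\qquad f^+=\mu^+G(-\eta)^{-1}V
\]
for some $V\in\B^0$. The third equation then becomes $\Lambda_\theta(\eta)^{-1}V=-\ka\eta$. It determines $V$, and hence $f^\pm$ up to a common constant. The first equation says that $\p_t\eta=V$. So \eqref{eq:2p} is equivalent to $\p_t\eta=-\ka\Lambda_\theta(\eta)\eta$, and \eqref{eq:1p} is the same equation with $\theta=0$.

We take $\ka t$ as the new time variable. As long as $\|\eta\|_1<r$, both problems become
\begin{equation}\label{eq:main}
\p_t\eta+|D_x|\eta=N(\eta).
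\end{equation}
The left-hand sides of \eqref{main:bound} and \eqref{main:Lip} become norms in $X^1([0,\ka T])$. We may therefore assume $\ka=1$.

\subsection{Estimates for the nonlinearity}

\begin{lemm}\label{lemm:N}
Let $\eta,\zeta\in\B^1$ have norm less than $r$. Then
\begin{equation}\label{est:N0}
\|N(\eta)-N(\zeta)\|_0\le C(\|\eta\|_1+\|\zeta\|_1)\|\eta-\zeta\|_1.
\end{equation}
If in addition $\|\eta\|_2$ and $\|\zeta\|_2$ are finite, then
\begin{equation}\label{est:N1}
\|N(\eta)-N(\zeta)\|_1\le C\|\eta\|_1\|\eta-\zeta\|_2+C\|\eta-\zeta\|_1\|\zeta\|_2.
\end{equation}
\end{lemm}

\begin{proof}
The first bound follows from \eqref{est:N'} and the mean value inequality. For the second, let $e_k$ be a coordinate vector of $\Rr^d$. As $\sigma\to0$,
\[
\sigma^{-1}(\tau_{\sigma e_k}\eta-\eta)\to\p_k\eta\quad\text{in }\B^1.
\]
Indeed, the $j$-th block of the difference tends to $0$ uniformly and is bounded by $2\|\Delta_j\p_k\eta\|_{L^\infty}$, so dominated convergence applies because $\|\eta\|_2<\infty$. By \eqref{symmetry} we have $\tau_{\sigma e_k}N(\eta)=N(\tau_{\sigma e_k}\eta)$. Differentiating at $\sigma=0$ in $\B^0\subset C_b$ yields $\p_kN(\eta)=N'(\eta)\p_k\eta$. The same holds for $\zeta$, so
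\[
\p_k\big(N(\eta)-N(\zeta)\big)=N'(\eta)\p_k(\eta-\zeta)+\big(N'(\eta)-N'(\zeta)\big)\p_k\zeta.
\]
Taking $\B^0$ norms and using \eqref{est:N'} and \eqref{Bernstein} gives \eqref{est:N1}.
\end{proof}

\subsection{Existence and stability}
Let $X=X^1([0,\infty))$. For $\eta_0\in\B^1$ and $\|\eta\|_X<r$, define
\[
\Gamma(\eta_0,\eta)(t)=e^{-t|D_x|}\eta_0+\int_0^te^{-(t-t')|D_x|}N(\eta(t'))\,dt'.
\]
Integrate \eqref{est:N1} in time, recall that $N(0)=0$, and apply Lemma \ref{lemm:heat} with $s=1$. This shows that $\Gamma$ takes values in $X$ and that, for some $K=K(d)$,
\begin{equation}\label{est:Gamma}
\|\Gamma(\eta_0,\eta)-\Gamma(\zeta_0,\zeta)\|_X\le K\|\eta_0-\zeta_0\|_1+K(\|\eta\|_X+\|\zeta\|_X)\|\eta-\zeta\|_X.
\end{equation}
Let $0<\eps\le\min(\frac r3,\frac1{4K})$ and $\delta=\frac\eps{2K}$, and suppose $\|\eta_0\|_1\le\delta$. By \eqref{est:Gamma} and $\Gamma(0,0)=0$, the map $\Gamma(\eta_0,\cdot)$ sends the ball $\{\|\eta\|_X\le\eps\}$ into itself and is $\frac12$-Lipschitz there. Let $\eta$ be its fixed point. Since $N(\eta)\in C([0,\infty);\B^0)$, Lemma \ref{lemm:heat}(2) makes $\eta$ a $C^1$ solution of \eqref{eq:main} with $\eta(0)=\eta_0$. For two such fixed points, \eqref{est:Gamma} gives
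\[
\|\eta-\zeta\|_X\le2K\|\eta_0-\zeta_0\|_1.
\]
This proves \eqref{main:Lip} for every $T$, and the choice $\zeta_0=0$ proves \eqref{main:bound}.

\subsection{Uniqueness}
Let $\zeta\in C([0,T];\B^1)$ be any solution with $\zeta(0)=\eta_0$. Let $t_0\le T$ be the largest time such that $\zeta=\eta$ on $[0,t_0]$, and suppose that $t_0<T$. By continuity, $\|\zeta\|_1\le2\eps<r$ on some interval $I=[t_0,t_1]$ with $t_1>t_0$. There $u=\eta-\zeta$ satisfies
\[
\p_tu+|D_x|u=N(\eta)-N(\zeta),\qquad u(t_0)=0.
\]
In particular $u\in C^1(I;\B^0)$. The operator $|D_x|$ is bounded on the space of bounded functions with spectrum in a given annulus. So each block of $u$ solves a linear ordinary differential equation, and $u$ is given by \eqref{Duhamel}. Lemma \ref{lemm:heat} with $s=0$ and \eqref{est:N0} now show that $u\in X^0(I)$ and
\[
\|u\|_{X^0(I)}\le C\int_I\|N(\eta)-N(\zeta)\|_0\le C\eps\int_I\|u\|_1\le C\eps\|u\|_{X^0(I)}.
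\]
We fix $\eps=\eps(d)$ so small that also $C\eps<1$. Then $u=0$ on $I$, which contradicts the choice of $t_0$. The proof of Theorem \ref{theo:global} is complete. \qed

\end{document}
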